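# Letac's iterated random function: sharp rates, limit laws, and convergence without contraction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Let $\theta,\theta_1,\theta_2,\dots$ be i.i.d. with law $\mu$ on $[0,\infty)$, mean $m$, characteristic function $\varphi$ and partial sums $S_n$. We assume that $\mu$ is *non-lattice*: $\varphi(t)\ne1$ for $t\neq0$. Put
$$f_\theta(x)=|x-\theta|,\qquad F_n=f_{\theta_n}\circ\dots\circ f_{\theta_1},\qquad B_n=f_{\theta_1}\circ\dots\circ f_{\theta_n}.$$
Let $P$ be the transition operator of the chain $X_n=F_n(X_0)$. If $m<\infty$, the law $\pi_\mu(dy)=m^{-1}\mathbb P(\theta>y)\,dy$ is stationary. The maps have Lipschitz number one, so the theory of Diaconis and Freedman [5] does not apply.

Fix $L>0$. Let $D_n$ be the length of $F_n([0,L])$, and put
$$\tau_\varepsilon=\min\{n:D_n\le\varepsilon\}.$$
If $\mu$ is carried by $[0,L]$, the intervals $B_n([0,L])$ decrease to a point $B_\infty$. The time they need to reach length $\varepsilon$ has the law of $\tau_\varepsilon$.

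### Previous work

The qualitative questions raised by Letac [10] were settled by Leguesdron [9], Abrams, Landau, Landau, Pommersheim and Zaslow [1], and Mattingly [12]. See also Peigné and Woess [13]. Two problems remained.

**The rate of convergence.** For $\mu$ uniform on $\{\alpha,1\}$, it is shown in [1] that $\tau_\varepsilon\le 8q^3\log_2q$ with high probability, where $q>8/\varepsilon$ is a continued-fraction denominator of $\alpha$. At best this is of order $\varepsilon^{-3}\log(1/\varepsilon)$. Mattingly [12] studies rates under various assumptions on $\mu$. Lu and Nowicki [11] record the rate problem as open and prove polynomial Wasserstein upper bounds under extra hypotheses.

**Convergence without contraction.** Letac's chain is the absolute value of a special *switching random walk*, whose step law depends on the sign of its position. General switching walks have no contracting coupling. The question of their convergence in law goes back to Borovkov [2]. Vysotsky [14] proved uniqueness of the stationary law. He states that convergence is unsolved except for integer steps or under a minorization condition.

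We solve both problems.

### Results

Put
$$\nu(dt)=\frac{dt}{|1-\varphi(t)|^2},\qquad \Psi(T)=m\int_0^T\min(1,L^2t^2)\,\nu(dt),\qquad \Phi(T)=\nu([1,T]).$$
If $m<\infty$, then $\Psi(T)=m\Phi(T)+O(1)$.

**Theorem 1 (synchronization time).** *For every non-lattice $\mu$ with finite mean and all $0<\varepsilon\le L/4$,*
$$\frac1{30}\,\Psi\Big(\frac1{8\varepsilon}\Big)\le \mathbb E\tau_\varepsilon\le102\,\Psi\Big(\frac{8\pi}{\varepsilon}\Big).$$
*If $\mu$ is carried by $[0,L]$, then also $\mathbb P(\tau_\varepsilon\le n)\le n/\mathbb E\tau_\varepsilon$ and $\mathbb P(\tau_\varepsilon>n)\le e^{1-n/(4\mathbb E\tau_\varepsilon)}$.*

The law of the chain can converge much faster. For $\mu$ carried by $[0,1]$, let $\Delta_n(x)$ be the $L^2[0,1]$ distance between the distribution functions of $F_n(x)$ and $\pi_\mu$. It dominates the Wasserstein-1 distance $w_n(x)$ between these laws.

**Theorem 2 (convergence in law).** *Let $\mu$ be carried by $[0,1]$. There are $\eta,\rho\in(0,1)$ and $c,C>0$, depending only on $m$, with the following property. Put*
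$$\mathcal T=\{t>0:\varphi(t)\in\mathbb R,\ |\varphi(t)|\ge1-\eta\},\qquad \Sigma_n(x)^2=\sum_{t\in\mathcal T}\frac{\varphi(t)^{2n}\cos^2(tx)}{t^2}.$$
*Then for all $x\in[0,1]$ and $n\ge1$,*
$$c\,\Sigma_n(x)\le\Delta_n(x)\le C\,\Sigma_n(x)+C\rho^n .$$
*Moreover, $\sup_x\Delta_n(x)$ decays exponentially if and only if Cramér's condition $\limsup_{t\to\infty}|\varphi(t)|<1$ holds.*

Take independent variables as follows: $\mathbf e,\mathbf e_0,\mathbf e_1,\dots$ are standard exponential, $W_1,W_2,\dots$ are uniform on $[\frac12,1]$, and $W_0$ has density $(2-1/w)/(1-\ln2)$ on $[\frac12,1]$. Put
$$R=\sum_{k\ge0}\mathbf e_kW_0W_1\cdots W_k,\qquad\text{so that}\quad \mathbb ER=\frac1{1-\ln2}.$$

**Theorem 3 (universal limit laws).** *Suppose $m<\infty$ and $\Phi$ is regularly varying of index one. As $\varepsilon\to0$,*
$$\frac{\tau_\varepsilon}{2m\Phi(1/\varepsilon)}\Rightarrow R.$$
*Let $x\geq0$, and let $X'\geq0$ have a density and be independent of the $\theta_i$. With the same normalization, the first time that $|F_n(x)-F_n(X')|\le\varepsilon$ converges in law to $\mathbf e$.*

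*In particular, if $\mu$ is carried by $[0,L]$ and $\Phi(T)\sim\kappa T$, then*
$$nD_n\Rightarrow2m\kappa R,\qquad \mathbb ED_n\sim\frac{2m\kappa}{(1-\ln2)\,n},\qquad n|B_n(x)-B_\infty|\Rightarrow2m\kappa\,\mathbf e .$$

For $\alpha\in(0,1)^d$, say that $\mu$ has *type $\alpha$* if its support is $\{1,\alpha_1,\dots,\alpha_d\}$. Let $\|\cdot\|$ be the sup-distance to $\mathbb Z^d$.

**Corollary 4.** *Take $L=1$. Constants may depend on $\mu$.*

*(a) Let $\mu$ have type $\alpha$ with $d=1$. Let $Q(T)$ be the least continued-fraction denominator of $\alpha$ exceeding $T$. For small $\varepsilon$,*
$$c\,Q\big(1/(60\varepsilon)\big)^2\le\mathbb E\tau_\varepsilon\le C\,Q(8/\varepsilon)^2 .$$

*(b) Let $\mu$ have type $\alpha$, where $\|k\alpha\|\ge ck^{-1/d}$ for all $k\geq1$. The exact orders are:*

| | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| $\mathbb E\tau_\varepsilon$ | $\varepsilon^{-2}$ | $\varepsilon^{-1}\log(1/\varepsilon)$ | $\varepsilon^{-1}$ |
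| $\sup_xw_n(x)$ | $n^{-1/2}$ | $n^{-1}$ | $n^{-d/2}$ |

*(c) We have $\Phi(T)\sim\kappa T$ under Cramér's condition, and also for type $\alpha$ with $d\ge3$ and almost every $\alpha$. Here $\kappa=\sum_{i,j\ge0}\mathbb P(S_i=S_j')$, with $S'$ an independent copy of $S$. For atomless $\mu$, $\kappa=1$.*

Part (a) replaces the bound $q^3\log q$ of [1] by $q^2$.

For the second problem, let $\mu_+$ and $\mu_-$ be laws on $\mathbb R$. The switching walk $Y_n$ takes a step of law $\mu_+$ when $Y_n>0$ and of law $\mu_-$ when $Y_n<0$. At $0$ it chooses between the two by a coin of any fixed bias.

**Theorem 5 (Borovkov's problem).** *Suppose $\mu_+$ has finite negative mean and $\mu_-$ has finite positive mean. Then $Y_n$ converges in law from every starting point to a common limit if and only if $\operatorname{supp}\mu_+\cup\operatorname{supp}\mu_-$ is not contained in a progression $a+h\mathbb Z$. The limit is the unique stationary law.*

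Letac's conjecture is the case where $\mu_\pm$ is the law of $\mp\theta$.

## 2. A potential kernel

Since $\operatorname{Re}(1-\varphi)\ge0$, for $0<s<1$ we have
$$|1-s\varphi|^2\ge(1-s)^2+s^2|1-\varphi|^2.\tag{1}$$
For a real *profile* $\chi\in L^1[0,\infty)$, put
$$g(x)=\int_0^\infty\chi(t)\cos(tx)\,dt,\qquad v_s(x)=\int_0^\infty\frac{\chi(t)\cos(tx)}{|1-s\varphi(t)|^2}\,dt .$$
The next identity is a form of Kemperman's Wiener–Hopf method [8].

**Lemma 6.** *For $x\ge0$, $\ v_s(x)-sPv_s(x)=\sum_{j\ge0}s^j\,\mathbb Eg(x+S_j)$.*

*Proof.* Extend $\chi$ evenly. Then
$$v_s(x)=\frac12\int_{\mathbb R}\frac{\chi(t) e^{itx}}{(1-s\varphi(t))(1-s\overline{\varphi(t)})}\,dt.$$
As $v_s$ is even, $Pv_s(x)=\mathbb Ev_s(x-\theta)$. So applying $I-sP$ cancels the factor $1-s\bar\varphi$. Expand the other factor as a geometric series. ∎

Call $g$ a *test function* if its profile is continuous with compact support and $g(x)=O(x^{-2})$. Then $\int_0^\infty g=\frac\pi2\chi(0)$.

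**Lemma 7.** *Let $m<\infty$. On each interval $[0,T]$, as $s\uparrow1$,*
$$(1-s)|1-s\varphi(t)|^{-2}dt\ \Rightarrow\ \frac{\pi}{2m}\delta_0.\tag{2}$$
*For a test function $g$, the function $a(x)=\int_0^\infty\chi(t)(1-\cos tx)\,\nu(dt)$ is $O(1+x)$, and*
$$Pa(x)-a(x)=-\frac{\pi\chi(0)}{2m}+\sum_{j\ge0}\mathbb Eg(x+S_j)\qquad(x\ge0).\tag{3}$$

*Proof.* On $[0,T]$ we have $|1-\varphi(t)|\ge c_Tt$. Substitute $t=(1-s)u$ in (2). By (1) and dominated convergence, the density tends to $(1+m^2u^2)^{-1}$ in $L^1(du)$. This proves (2).

The same bounds show that $a_s=v_s(0)-v_s$ tends to $a$ and is $O(1+x)$ uniformly in $s\ge\frac12$. The left side of Lemma 6 equals $(1-s)v_s(0)-a_s+sPa_s$. Let $s\uparrow1$ and use (2). The series converges absolutely, because the renewal measure of a unit interval is uniformly bounded. ∎

## 3. Proof of Theorem 1

**Upper bound.** We use Selberg's minorant of an interval:
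$$\chi(t)=\Big(1-\frac{t-\sin t}{2\pi}\Big)\mathbf 1_{[0,2\pi]}(t),\qquad g(x)=\frac{1-\cos2\pi x}{2\pi x^2(1-x^2)}.\tag{4}$$
Here $\chi(0)=1$, $0\le\chi\le1$, $|\chi'|\le1$, and $g\le0$ on $[1,\infty)$. Let $a_h\ge0$ be the function of Lemma 7 for the profile $\chi(ht)$. By (3),
$$Pa_h(x)\le a_h(x)-\frac\pi{2m}\qquad(x\ge h).\tag{5}$$

Write $F_n([0,L])=[M_n-h_n,M_n+h_n]$. Always $M_n\ge h_n$. Our Lyapunov function is $V_n=a_{h_n}(M_n)$, whose frequency cutoff follows the current length of the interval.

Consider a step from $(M,h)$ to $(M',h')$, and put $r=|M-\theta|$. If $r\ge h$, then $(M',h')=(r,h)$. If $r<h$, the interval is folded and $M'=h'=(h+r)/2$. In that case $h-h'=h'-r$, and
$$\begin{aligned}
&\chi(h't)(1-\cos h't)-\chi(ht)(1-\cos rt)\\
&\quad=\chi(h't)(\cos rt-\cos h't)+(\chi(h't)-\chi(ht))(1-\cos rt)\\
&\quad\le2t^2h'(h-h')\le t^2(h^2-h'^2).
\end{aligned}$$
The left side vanishes for $ht>4\pi$, since $h'\ge h/2$. So in both cases
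$$V_{n+1}\le a_{h_n}(|M_n-\theta_{n+1}|)+J_n,\qquad J_n=\int_0^{4\pi/h_n}t^2(h_n^2-h_{n+1}^2)\,\nu(dt).$$

For each fixed $t$ these errors telescope. Since $h_n>\varepsilon/2$ for $n<\tau_\varepsilon$, we get the deterministic bound
$$\sum_{n<\tau_\varepsilon}J_n\le\int_0^{8\pi/\varepsilon}\min(t^2h_0^2,16\pi^2)\,\nu(dt)\le\frac{16\pi^2}m\Psi(8\pi/\varepsilon).$$
Also $V_0\le\frac2m\Psi(8\pi/\varepsilon)$. Summing (5) and using $V_n\ge0$ gives, for every $N$,
$$\frac\pi{2m}\mathbb E(\tau_\varepsilon\wedge N)\le\frac{16\pi^2+2}m\Psi(8\pi/\varepsilon).$$
Finally, $\frac2\pi(16\pi^2+2)<102$.

**Lower bound.** Take the Fejér profile $\chi(t)=(1-4\varepsilon t)_+$, for which $g\ge0$. By (3), $a(F_n(x))+\pi n/(2m)$ is a submartingale. Let $x\in[0,L]$ and $\tau=\tau_\varepsilon$. Optional stopping applies, because $F_{n\wedge\tau}(x)\le L+S_\tau$, which is integrable by Wald's identity.

A fold occurs at time $\tau$, so $F_\tau([0,L])\subset[0,\varepsilon]$. Hence $\frac\pi{2m}\mathbb E\tau\ge a(x)-\max_{[0,\varepsilon]}a$. Averaging over $x\in[0,L]$,
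$$\frac\pi{2m}\mathbb E\tau\ge\int_0^\infty\chi(t)\Big(1-\frac{\sin Lt}{Lt}-\frac{\varepsilon^2t^2}2\Big)\nu(dt).$$
We have $1-\frac{\sin u}u\ge\frac17\min(1,u^2)$. On the support of $\chi$ we have $\varepsilon^2t^2/2\le\frac1{32}\min(1,L^2t^2)$. Since $\chi\ge\frac12$ on $[0,1/(8\varepsilon)]$ and $\frac1\pi(\frac17-\frac1{32})>\frac1{30}$, the lower bound follows.

**Tails.** If $\mu$ is carried by $[0,L]$, each map sends $[0,L]$ into itself. Thus $\mathbb P(\tau>k+n)\le\mathbb P(\tau>k)\mathbb P(\tau>n)$, which gives $\mathbb E\tau\le n/\mathbb P(\tau\le n)$. For the other tail, use blocks of length $\lceil e\,\mathbb E\tau\rceil\le4\mathbb E\tau$ and Markov's inequality. ∎

The same integrand, near $t=0$, decides whether synchronization occurs when $m=\infty$. Sufficient conditions appear in [13, 14]. Recurrence criteria for integer steps appear in [3, 8].

**Proposition 8.** *Assume no moment condition. If $\nu([0,1])=\infty$, then $\liminf X_n=0$ and $D_n\to0$ a.s. Otherwise $X_n\to\infty$ and $\lim D_n>0$ a.s.*

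*Proof.* In the first case use the profile $\chi(ht)$ from (4). Let $\sigma$ be the hitting time of $[0,h]$ from $x$. Lemma 6 and $|v_s|\le v_s(0)$ give $v_s(x)\le v_s(0)\mathbb P(\sigma<\infty)$. As $s\uparrow1$, $v_s(0)\to\infty$ by Fatou's lemma, while frequencies $t\ge t_0>0$ contribute a bounded amount. Thus $v_s(x)/v_s(0)\to1$, and $\sigma<\infty$ a.s. When the midpoint of an interval of length $2h$ reaches $[0,h/2]$, the image has length at most $3h/2$. Repeating this gives $D_n\to0$.

In the second case use the profile $(1-t/T)_+$, for which $g\geq0$, with $g>0$ on $[0,\pi/T]$. Lemma 6 and (1) give
$$\sum_n s^n\mathbb Eg(X_n)\le v_s(x)\le s^{-2}\nu([0,T]).$$
Let $s\uparrow1$. As $T$ is arbitrary, $X_n\to\infty$. So there are finitely many folds, and each at most halves the length. ∎

## 4. Proof of Theorem 2

Constants in this section depend only on $m$. We use the Plancherel–Pólya inequality. If $k\in L^2[-1,1]$, $|\operatorname{Im}z_j|\le1$, and each unit interval contains at most $A$ of the numbers $\operatorname{Re}z_j$, then
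$$\sum_j|\hat k(z_j)|^2\le CA\|k\|_2^2.\tag{6}$$

**Step 1: local structure of $\varphi$.** For real $t$,
$$|\varphi'(t)-im\varphi(t)|=|\mathbb E\,\theta(e^{it\theta}-\varphi(t))|\le(1-|\varphi(t)|^2)^{1/2}.$$
Also $|\varphi'|,|\varphi''|\le e$ on $|\operatorname{Im}z|\le1$. So we can fix $\eta,\delta\in(0,\frac1{100})$ with the following property. On each disc of radius $10\delta$ centred at a point of the symmetric set $\mathcal H=\{t\in\mathbb R:|\varphi(t)|\ge1-\eta\}$,
$$|\varphi|\ge\tfrac12,\qquad|\varphi'/\varphi-im|\le m/2.\tag{7}$$

On such a disc, $\varphi(z)/\varphi(-z)=e^{i\omega(z)}$, where $\omega$ is analytic, real on the real axis, and $|\omega'-2m|\le m$. Thus $\omega$ is injective and varies by less than $1$. Consequently
$$Z(z)=\varphi(z)-\varphi(-z)=\varphi(-z)(e^{i\omega(z)}-1)$$
has at most one zero in the disc, and this zero is real and simple. At it $Z'=2i\beta$, where $\beta(t)=\mathbb E\,\theta\cos t\theta$ satisfies $|\beta|\ge m/4$. In particular, $\mathcal T\cup\{0\}$ is $10\delta$-separated.

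**Step 2: lower bound.** Suppose $t>0$ and $\varphi(t)$ is real. Then $\cos tx$ is an eigenfunction of $P$ with eigenvalue $\varphi(t)$. Its $\pi_\mu$-mean is $\mathbb E\sin(t\theta)/(mt)=0$. Let $k$ be the difference of the two distribution functions defining $\Delta_n(x)$. Integration by parts gives
$$\int_0^1k(y)\sin(ty)\,dy=\frac{\varphi(t)^n\cos tx}{t}.\tag{8}$$
Now (6) yields $\Sigma_n(x)\le C\Delta_n(x)$.

**Step 3: an exact formula.** Let $\psi\in L^2[0,1]$ be real with norm one. Put $f(y)=\int_y^1\psi$ on $[0,1]$, and $f=0$ beyond $1$. By duality,
$$\Delta_n(x)=\sup_\psi|P^nf(x)-\pi_\mu(f)|.$$
The even functions $f_0(y)=f(|y|)$ and $f_1(y)=\mathbb Ef(|y|+\theta)$ vanish outside $[-1,1]$ and have $\|f_j'\|_2\le\sqrt2$. So their Fourier transforms are integrable.

Apply Lemma 6 to $g=f_0-sf_1$. The right side telescopes to $f(x)$, so $v_s=\sum_n s^nP^nf$. Comparing coefficients gives
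$$P^nf(x)=\frac1{2\pi}\int_{\mathbb R}\cos(tx)\,\big(\hat f_0H_n-\hat f_1H_{n-1}\big)\,dt,\tag{9}$$
where
$$H_n=\sum_{i+j=n}\varphi^i\bar\varphi^{\,j}=2\operatorname{Re}\frac{\varphi^{n+1}}Z .$$

**Step 4: moving the contour.** Let $w(z)=\hat u(z)\cos zx$, where $u$ is $f_0$ or $f_1$. It is real on the real axis. We claim that for some $\rho<1$,
$$\frac1{2\pi}\int_{\mathbb R}wH_n=\sum_{t\in\mathcal H,\ Z(t)=0}\frac{w(t)\varphi(t)^{n+1}}{2\beta(t)}+O(\rho^n).\tag{10}$$

Choose $p_j\in\{3j\delta,(3j+1)\delta\}$ for $j\in\mathbb Z$. Whenever $3j\delta$ is within $5\delta$ of $\mathcal H$, Step 1 lets us require that $p_j$ be at distance at least $\delta/2$ from all real zeros of $Z$. Call the cell $[p_j,p_{j+1}]$ *active* if it meets $\mathcal H$.

Let $b_j$ be the maximum of $|w|$ on the rectangle of height $\delta$ over the $j$th cell. Since $|z\hat u(z)|=|\widehat{u'}(z)|$, (6) and Cauchy–Schwarz give $\sum b_j\le C$. The inactive cells therefore contribute $O((n+1)(1-\eta)^n)$.

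Over an active cell, $|Z|\ge c$ on the top and the vertical sides of the rectangle. Indeed, $\operatorname{Im}\omega\ge m\delta$ on the top. At height $y$ on a vertical side,
$$\operatorname{dist}(\omega,2\pi\mathbb Z)\ge\max(my,\ m\delta/2-3my)\ge m\delta/8 .$$
The principal value of $\int w\varphi^{n+1}/Z$ over the cell equals the integral over these three sides, plus $\pi i$ times the residue at the zero of $Z$, if there is one. We treat these terms in turn.

- On the top, $|\varphi|\le\mathbb Ee^{-\delta\theta}\le1-m(1-e^{-\delta})$.
- Vertical sides shared by two active cells cancel.
- On any other vertical side, $|\varphi|<1-\eta$ at the foot, and $|\varphi|$ decreases with height by (7).
- A zero $t$ contributes $w(t)\varphi(t)^{n+1}/(2\beta(t))$ to the left side of (10). If $t\notin\mathcal H$, this is $O(b_j(1-\eta)^n)$.

Summing over the cells proves (10).

**Step 5: conclusion.** Insert (10) into (9). The term $t=0$ is $(\hat f_0(0)-\hat f_1(0))/(2m)=\pi_\mu(f)$. Hence
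$$P^nf(x)-\pi_\mu(f)=\sum_{t\in\mathcal T}\varphi(t)^n\cos(tx)\,\frac{\varphi(t)\hat f_0(t)-\hat f_1(t)}{\beta(t)}+O(\rho^n).$$
By (6), $\sum_{t\in\mathcal T}t^2|\hat f_j(t)|^2\le C$. Cauchy–Schwarz gives the upper bound.

For $t\in\mathcal T$ we have $|\varphi(t)|<1$, since otherwise $\varphi(2t)=1$. So Cramér's condition gives $\sup_{\mathcal T}|\varphi|<1$, and the decay is exponential.

If the condition fails, take $t_k\to\infty$ with $\varphi(t_k)\to\zeta$, where $|\zeta|=1$, and with $t_{k+1}-t_k\to\infty$. Then $e^{it_k\theta}\to\zeta$ in probability, so $\varphi(t_{k+1}-t_k)\to1$. By Step 1 there are points of $\mathcal T$ within $o(1)$ of $t_{k+1}-t_k$. Thus $\sup_{\mathcal T}\varphi=1$, and $\Sigma_n(0)$ does not decay exponentially. ∎

## 5. Proof of Theorem 3

Suppose two points have midpoint $u$ and half-distance $u'\le u$. Their images under $f_\theta$ have midpoint $\max(|u-\theta|,u')$ and half-distance $\min(|u-\theta|,u')$. So the two-point motion is the *pair chain*: in an unordered pair, replace the larger entry $u$ by $|u-\theta|$.

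Put $N(h)=m\Phi(1/h)$.

**Lemma 9.** *Let $h\to0$.*

*(a) Suppose $X_0$ is deterministic with $X_0/h\to y\in(1,\infty)$, or $X_0$ has a fixed density. Let $\sigma$ be the hitting time of $[0,h]$. Then $(\sigma/N(h),X_\sigma/h)\Rightarrow(\mathbf e,U)$, with $U$ uniform on $[0,1]$ and independent of $\mathbf e$.*

*(b) Suppose the initial pair, divided by $h$, tends to $\{y,y'\}\subset(1,\infty)$. Let $\sigma$ be the first time the smaller entry is at most $h$. Then $\sigma/N(h)\Rightarrow\mathbf e$.*

*Proof.* Fix $\lambda>0$ and put $s=e^{-\lambda/N(h)}$. By regular variation, $\Phi(u/h)/\Phi(1/h)\to u$ uniformly for bounded $u\geq0$. Since $|\varphi'|\le m$,
$$|1-\varphi(t)|^{-1}\le(2+m)\big(\Phi(t+1)-\Phi(t)\big)=o(N(h))$$
uniformly on $[1,K/h]$, for each fixed $K$. Hence $|1-s\varphi|\sim|1-\varphi|$ uniformly there.

Let $g$ be a test function with profile $\chi$ and with $g\ge0$ on $[1,\infty)$. Put
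$$v(x)=\frac1{\Phi(1/h)}\int_0^\infty\frac{\chi(ht)\cos tx}{|1-s\varphi(t)|^2}\,dt,\qquad c_g=\frac1\lambda\int_0^\infty g .$$
Use (2) on $[0,1]$ and regular variation on $[1,\infty)$. This gives
$$v(hz)\to c_g+g(z)\quad\text{locally uniformly in }z.\tag{11}$$
If $X_0$ has a fixed density, the same splitting and the Riemann–Lebesgue lemma give $\mathbb Ev(X_0)\to c_g$.

By Lemma 6, $sPv\le v$ on $(h,\infty)$. So in case (a), $\mathbb E[s^\sigma v(X_\sigma)]\le\mathbb Ev(X_0)$.

In case (b), write the pair as $u_n\ge u_n'$ and put $V_n=v(u_n)+v(u_n')-c_g$. Before time $\sigma$ we have $u_n'\in(h,Ch]$. By (11),
$$\mathbb E[sV_{n+1}\mid\mathcal F_n]-V_n\le-(1-s)(v(u_n')-c_g)\le(1-s)\,o(1),$$
uniformly. Thus $\mathbb E[s^\sigma V_\sigma]\le V_0+o(1)$. Also $V_\sigma\ge v(u'_\sigma)-o(1)$, because $u_\sigma=u'_{\sigma-1}$. In this case write $X_\sigma$ for $u_\sigma'$.

Let $\xi$ be a subsequential limit of the measures $\mathbb E[s^\sigma;X_\sigma/h\in\cdot\,]$ on $[0,1]$, with total mass $|\xi|$. In every case we obtain
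$$\int(c_g+g)\,d\xi\le c_g+\sum_{z\in\mathcal Y}g(z),\tag{12}$$
where the list $\mathcal Y$ is $(y)$, empty, or $(y,y')$.

Inequality (12) extends to every even $g\in C_c^\infty$ that is nonnegative on $[1,\infty)$. To see this, approximate $g$ in the Schwartz space by test functions. Restore the sign condition by adding a vanishing multiple of the test function with profile $e^{-t}(1-t)_+$. That function is a convolution of Cauchy and Fejér kernels, so it is comparable to $(1+x^2)^{-1}$.

Apply (12) to $\pm g$ with $g$ supported in $(-1,1)$. This shows that $\xi$ has constant density $(1-|\xi|)/\lambda$ on $[0,1)$. Narrow nonnegative bumps at $\pm1$ show that $\xi\{1\}=0$. Therefore $\xi(du)=du/(1+\lambda)$. This holds for every $\lambda>0$, which proves the lemma. ∎

**Two points.** Put $h=\varepsilon/2$, so that $N(h)\sim2m\Phi(1/\varepsilon)$. Both initial entries, $(x+X')/2$ and $|x-X'|/2$, have densities. Give each entry its own i.i.d. sequence of $\theta$'s, used only when that entry moves. This does not change the law of the pair chain.

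Fix $K>2$. Let $\sigma_1,\sigma_2$ be the times at which the two entries hit $[0,Kh]$, each on its own clock. Both entries first lie in $[0,Kh]$ at time $\sigma_1+\sigma_2$, and each is then at its hitting position. By Lemma 9(a), $\sigma_i/N(h)\Rightarrow\mathbf e/K$, and both positions exceed $2h$ with probability at least $1-4/K-o(1)$.

Lemma 9(b) holds along every convergent sequence of rescaled starting pairs, hence uniformly over starting pairs in $[2h,Kh]^2$. Apply it at time $\sigma_1+\sigma_2$, and let $K\to\infty$.

**The whole interval.** Start from $[0,\ell]$ and fix $\delta\in(0,\frac12)$. Define a *stage* to last until the time $T$ at which the orbit of $\ell/2$ enters $[0,(1-\delta)\ell/2]$. Call the entry position $r$.

Before time $T$, the central subinterval of length $(1-\delta)\ell$ moves isometrically. So the length of the image stays in $[(1-\delta)\ell,\ell]$. At time $T$ the image is $[0,\ell']$, where
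$$r+(1-\delta)\ell/2\le\ell'\le r+\ell/2 .$$
By Lemma 9(a) and a diagonal argument, we may let $\delta=\delta(\ell)\to0$ so slowly that
$$\Big(\frac T{2m\Phi(1/\ell)},\frac{\ell'}\ell\Big)\Rightarrow(\mathbf e,W_1)\qquad(\ell\to0).\tag{13}$$

At time $\tau_{K\varepsilon}$ the image is $[0,\ell_0]$ with $\ell_0/\varepsilon\in[K/2,K]$. Pass to a subsequence along which $\ell_0/\varepsilon\Rightarrow\Lambda_0$, and run successive stages. By (13), the successive lengths divided by $\varepsilon$ converge to $\Lambda_k=\Lambda_0W_1\cdots W_k$. Jointly, the durations divided by $2m\Phi(1/\varepsilon)$ converge to $\mathbf e_k/\Lambda_k$. Almost surely $\Lambda_k\to0$ and no $\Lambda_k$ equals $1$. Hence
$$\frac{\tau_\varepsilon-\tau_{K\varepsilon}}{2m\Phi(1/\varepsilon)}\Rightarrow\sum_{k:\Lambda_k>1}\frac{\mathbf e_k}{\Lambda_k}.\tag{14}$$

Now let $K\to\infty$, and apply the renewal theorem to the steps $-\ln W_k$, whose mean is $1-\ln2$. Read backwards, the numbers $1/\Lambda_k$ in (14) converge to $W_0,W_0W_1,\dots$, since $-\ln W_0$ has the stationary age distribution. The expected number of $\Lambda_k$ in any dyadic interval is bounded, so the terms with $\Lambda_k>K'$ have total mean $O(1/K')$. Thus the right side of (14) tends to $R$ in law. By Theorem 1,
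$$\limsup_{\varepsilon\to0}\ \mathbb E\tau_{K\varepsilon}/\Phi(1/\varepsilon)=O(1/K).$$
This proves the limit law for $\tau_\varepsilon$.

**The last assertions.** Use $\{nD_n>r\}=\{\tau_{r/n}>n\}$, and the analogous identity for two points. Theorem 1 gives $\mathbb P(nD_n>r)\le e^{1-cr}$, so the means converge. Finally, $B_\infty=B_n(X')$ with $X'\sim\pi_\mu$ independent of $\theta_1,\dots,\theta_n$. So $|B_n(x)-B_\infty|$ has the law of $|F_n(x)-F_n(X')|$. ∎

## 6. Proof of Corollary 4

Let $\mu$ have type $\alpha$. Write $t=2\pi k+u$ with $k\ge1$ and $|u|\le\pi$, and put $r_k=\|k\alpha\|$. Then
$$1-\operatorname{Re}\varphi(t)\asymp u^2+r_k^2.\tag{15}$$
If $r_k$ and $|u|$ are small, then $(\operatorname{Im}\varphi)'\in[m/2,m]$, while $\operatorname{Im}\varphi(2\pi k)=O(r_k)$. So $\varphi$ is real at a point $t_k=2\pi k+O(r_k)$. In a fixed neighbourhood of that point, $|1-\varphi(t)|\asymp r_k^2+|t-t_k|$. In all other cases $|1-\varphi|\asymp1$. Integration gives
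$$\nu([2\pi k-\pi,2\pi k+\pi])\asymp r_k^{-2},\qquad\Phi(2\pi K+\pi)\asymp\sum_{k\le K}r_k^{-2}.\tag{16}$$

**(a)** Let $q_j\le K<q_{j+1}$ be consecutive denominators. The points $k\alpha$, $0\le k\le K$, are $\|q_j\alpha\|$-separated modulo $1$, and $\|q_j\alpha\|\asymp1/q_{j+1}$. So the sum in (16) is comparable to $q_{j+1}^2=Q(K)^2$. Apply Theorem 1.

**(b)** Let $\mathcal N(K,r)=\#\{1\le k\le K:r_k\le r\}$. Suppose $r_k\ge ck^{-1/p}$ for all $k$. Then the integers counted, together with $0$, are $c'r^{-p}$-separated. Thus
$$\mathcal N(K,r)\le CKr^p,\qquad \mathcal N(K,r)=0\ \text{ for }r<cK^{-1/p}.\tag{17}$$
Here $p=d$. The pigeonhole principle gives $\mathcal N(K,r)\ge cKr^d$ for $CK^{-1/d}\le r\le1$. Therefore
$$\sum_{k\le K}r_k^{-2}=2\int_0^\infty \mathcal N(K,r)\,r^{-3}dr$$
has order $K^2$, $K\log K$ or $K$, according as $d=1$, $d=2$ or $d\ge3$. Theorem 1 gives the first row of the table.

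For $t\in\mathcal T$ we have $1-\operatorname{Re}\varphi(2t)=2\mathbb E\sin^2t\theta\le4(1-|\varphi(t)|)$. By (15), $|\varphi(t)|\le e^{-cr_k^2}$, where $k$ is the integer nearest to $t/\pi$. Each $k$ arises boundedly often, and the terms with $k=0$ decay exponentially. By (17),
$$\sum_{k\ge1}\frac{e^{-cnr_k^2}}{k^2}\le C\sum_{K=1,2,4,\dots}K^{-1}n^{-d/2}e^{-c'nK^{-2/d}}\le Cn^{-d}.$$
Theorem 2 now gives $w_n(x)\le Cn^{-d/2}$.

Conversely, Dirichlet's theorem supplies $k\le Cn^{d/2}$ with $r_k\le n^{-1/2}$. Then $\varphi(t_k)\ge1-C/n$, and (8) gives $w_n(0)\ge\varphi(t_k)^n/t_k\ge cn^{-d/2}$ for large $n$.

**(c)** The mean value of a characteristic function is the mass of its law at $0$. So $|1-s\varphi|^{-2}$ has mean value $\sum_{i,j} s^{i+j}\mathbb P(S_i=S'_j)$, which increases to $\kappa$ as $s\uparrow1$. It suffices to show that
$$\lim_{s\uparrow1}\limsup_{T\to\infty}\frac1T\int_1^T\Big||1-s\varphi|^{-2}-|1-\varphi|^{-2}\Big|\,dt=0 .$$
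Under Cramér's condition, the integrand tends to $0$ uniformly.

For $d\ge3$, the Borel–Cantelli lemma shows that almost every $\alpha$ satisfies (17) with $p=5/2$. The integrand tends to $0$ uniformly on the intervals in (16) with $r_k>r$. By (1), (16) and (17), the remaining intervals contribute $O(r^{1/2})$, uniformly in $s\ge\frac12$. Let $r\to0$. ∎

## 7. Proof of Theorem 5

Let $Y_0=x$. If both supports lie in $a+h\mathbb Z$, then $\mathbb Ee^{2\pi iY_n/h}=e^{2\pi i(x+na)/h}$. This has no limit independent of $x$.

Assume from now on that there is no such progression. Vysotsky [14] proved uniqueness by convolving an invariant measure with renewal measures and applying Deny's theorem. We carry out this idea in space-time, for the transition probabilities themselves.

**Step 1: tightness.** Let $S^+$ be a random walk with step law $\mu_+$. Let $\gamma_r(z)$ be the expected number of visits of $z+S^+$ to $(r,\infty)$ before it enters $(-\infty,0]$. The negative drift gives $\gamma_0(z)\le C(1+|z|)$, and $\gamma_r\downarrow0$ as $r\to\infty$.

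Decompose $\{Y_n>r\}$ according to the last visit to $(-\infty,0]$, if there is one. Replacing the position at that visit by $0$ only enlarges the event. Hence
$$\mathbb P(Y_n>r)\le\gamma_r(x)+\int\gamma_r\,d(\mu_++\mu_-).$$
The right side is independent of $n$ and tends to $0$. The left tail is symmetric.

**Step 2: factorization.** We work with measures on $\mathbb Z\times\mathbb R$, with coordinates $(n,y)$, and write convolution as a product. The measures in this step live on $n\ge0$ and are finite on each time slice, so the algebra is legitimate.

Put $\tilde\mu_\pm=\delta_1\otimes\mu_\pm$. For the $\mu_+$-walk, let $A_+$ be the law of the time and height of the first strict ascending ladder point. Let $T_+$ be that of the first weak descending ladder point. For the $\mu_-$-walk, define $A_-$ (strict descending) and $T_-$ (weak ascending) likewise. By the drift assumptions, $A_\pm$ have mass less than one and $T_\pm$ are probability measures. The Wiener–Hopf factorization [6, XVIII.3] states that
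$$1-\tilde\mu_\pm=(1-A_\pm)(1-T_\pm).\tag{18}$$

Let $\rho_\pm(\{n\}\times B)$ be the probability that $Y_n\in B$ and the next step uses $\mu_\pm$. Then
$$\rho_+(1-\tilde\mu_+)+\rho_-(1-\tilde\mu_-)=\delta_{(0,x)}.$$
Put $U_\pm=\sum_{j\geq0}T_\pm^j$ and multiply by $U_+U_-$. We obtain
$$G_++G_-=G,\qquad\text{where}\quad G=\delta_{(0,x)}U_+U_-,\quad G_\pm=\rho_\pm(1-A_\pm)U_\mp .$$

The measure $G_\pm$ lives on $\{\pm y\ge0\}$. Its restriction to $\{y=0\}$ is nonnegative, because $A_\pm$ lives on $\{\pm y>0\}$. Therefore $0\le G_\pm\le G$, and $G_\pm=G$ on $\{\pm y>0\}$. Finally,
$$\rho_\pm=G_\pm K_\pm,\qquad K_\pm=(1-T_\mp)\sum_{j\geq0}A_\pm^j,\tag{19}$$
and $K_\pm$ are finite signed measures.

**Step 3: a uniform bound on $G$.** Let $(t_i,-H_i)$ and $(t_j',H_j')$ be independent walks from the origin, with step laws $T_+$ and $T_-$. The times increase strictly. The sequences $H$ and $H'$ are nondecreasing and tend to infinity.

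For a unit interval $J$, the number $G(\{n\}\times J)$ is the expected number of pairs $(i,j)$ with
$$t_i+t_j'=n,\qquad x-H_i+H_j'\in J.$$
Condition on the primed walk. Each $i$ belongs to at most one such pair, and the first index $i_0$ that belongs to one is a stopping time. Any later pair has a smaller $j$, which forces $H_i-H_{i_0}\le1$. By the strong Markov property,
$$G(\{n\}\times J)\le\sum_{i\geq0}\mathbb P(H_i\le1)<\infty,\tag{20}$$
uniformly in $n$ and $J$.

**Step 4: identifying the limit.** Shift $G$ back in time by $n$. By (20), every sequence $n\to\infty$ has a subsequence along which these shifts converge vaguely to a translation-bounded measure $\Gamma$. Also by (20), such limits commute with convolution by finite measures.

We have $G(1-T_\pm)=\delta_{(0,x)}U_\mp$. This measure has finite mass on each strip $\mathbb Z\times[-r,r]$, so its shifts tend to $0$. Thus $\Gamma T_+=\Gamma T_-=\Gamma$.

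The Choquet–Deny theorem [4] says that a bounded continuous solution of $u*T=u$ is invariant under translation by the support of the probability measure $T$. Apply it to $u=\Gamma*f$ for $f\in C_c$. It follows that $\Gamma$ is invariant under the closed group generated by the supports of $T_+$ and $T_-$.

Suppose a character $(n,y)\mapsto\zeta^ne^{ity}$ is trivial on this group. By (18), $\zeta e^{ity}=1$ almost everywhere for both $\mu_+$ and $\mu_-$. Our hypothesis forces $t=0$, and then $\zeta=1$. So the group is all of $\mathbb Z\times\mathbb R$, and $\Gamma$ is $c$ times Haar measure for some $c\ge0$.

In particular, $\Gamma$ does not charge $\{y=0\}$. Hence the shifts of $G_\pm$ converge to the restrictions of $\Gamma$ to $\{\pm y>0\}$. Let $k_\pm$ be the spatial marginals of $K_\pm$. By (19), along our subsequence the law of $Y_n$ converges vaguely to $c\pi_0$, where
$$\pi_0=\mathrm{Leb}|_{(0,\infty)}*k_++\mathrm{Leb}|_{(-\infty,0)}*k_- .$$
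By Step 1 this limit has mass one. So $c$ depends neither on the subsequence nor on $x$, and the full sequence converges weakly.

The limit does not charge $0$, the only possible discontinuity of the transition kernel. It is therefore stationary. Convergence from every starting point makes it the unique stationary law. ∎
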